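\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\ii}{\mathrm i}
\newcommand{\be}{\mathbf e}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Gevrey expansions in higher codimension]{Gevrey expansions of hypergeometric integrals in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Gevrey series solutions of irregular hypergeometric systems along coordinate subspaces of any codimension. For a one row matrix, at every point of the singular support and for every parameter, we determine exactly the products of sectors on which a given Gevrey solution is the asymptotic expansion of a holomorphic solution. All these holomorphic solutions are integrals over explicit cycles. From codimension two on there may be no such product of sectors. Nevertheless every Gevrey solution is the expansion of an integral on each of finitely many explicit sets, which cover the complement of the singular support near the point. The criterion is proved in any rank, for matrices whose columns span a simplicial cone, under a mild condition on the parameter.
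\end{abstract}

\maketitle

\section{Introduction}

The hypergeometric systems of Gelfand, Graev, Kapranov and Zelevinsky have two natural families of solutions: $\Gamma$-series \cite{GZK} and integrals of exponential type \cite{Ad}. In the irregular case the series may diverge, and one asks whether they are asymptotic expansions of the integrals. This paper deals with that question when several variables tend to zero independently.

We use the following notation. Let $A=(a_1,\dots,a_n)$ be a $d\times n$ integer matrix whose columns are nonzero and generate $\ZZ^d$, and let $\beta\in\CC^d$. The system $M_A(\beta)$ on $\CC^n$ consists of the toric equations $\partial^uF=\partial^{u'}F$, for $u,u'\in\NN^n$ with $Au=Au'$, and of the Euler equations $\sum_ja_jx_j\partial_jF=\beta F$. The integrals have the form
\[
\int t^{-\beta}e^{f_x(t)}\,\frac{dt}{t},\qquad f_x(t)=\sum_{j=1}^nx_jt^{a_j},\qquad \frac{dt}t=\frac{dt_1}{t_1}\cdots\frac{dt_d}{t_d}.
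\]
By a \emph{one row matrix} we mean a list of coprime integers $0<a_1<\dots<a_n$.

Gevrey solutions along coordinate subspaces were described by Fern\'andez-Fern\'andez \cite{F}; see \cite{FC} for one row matrices. Castro-Jim\'enez and Granger \cite[Th.~4.8]{CG} treated a one row matrix, its singular support $x_n=0$, and the points where $x_{n-1}\ne0$. They proved that every Gevrey solution is the expansion of an integral in a small sector around any direction of $x_n$. With Fern\'andez-Fern\'andez \cite{CFG} they obtained a version in higher rank, again along a hyperplane and for generic $\beta$. There $d$ of the columns span a simplex with the origin, the last column is outside this simplex but in its open cone, and the others are interior to the simplex. In \cite{CFKT} certain Gevrey solutions along smaller subspaces are realised as expansions in one auxiliary variable. At generic points and for nonresonant $\beta$, all holomorphic solutions are integrals by Esterov and Takeuchi \cite{ET}. Finally, the general existence theory in products of sectors \cite{Maj} needs a good formal structure, which as a rule exists only after blowing up \cite{Ke,Mo}.

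We now describe our results for a one row matrix. Let $p\neq0$ be any point of the singular support, and let $p_k$ be its last nonzero coordinate. (At $p=0$ the Euler equation forces formal solutions to be polynomials.) The Gevrey solutions at $p$ along $x_{k+1}=\dots=x_n=0$ form a space of dimension $a_k$. Each of them has a coefficient $\lambda_\ell$ attached to each of the $a_k$ sectors of the $t$-plane where $\exp(p_kt^{a_k})$ decays. We prove that it is the expansion of a holomorphic solution, around given arguments of $x_{k+1},\dots,x_n$, \emph{if and only if every sector with $\lambda_\ell\neq0$ contains a ray on which all the $\exp(x_jt^{a_j})$, $j>k$, decay}. More precisely, Theorem \ref{criterion} gives the exact domains of validity in terms of translates of a zonotope, and Theorem \ref{structure} lists all holomorphic solutions which have an expansion. There is no condition on $\beta$.

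For $k=n-1$ this gives the theorem of \cite{CG} together with its optimal sectors. In higher codimension the answer depends on the arithmetic of $A$. The conclusion of \cite{CG} holds in all directions for $A=(1,2,4,\dots,2^{n-1})$. For $A=(18,19,21)$, $k=1$ and $\beta\notin\ZZ$, no $\Gamma$-series is the expansion of a holomorphic solution in any product of sectors. Theorem \ref{cover} restores the conclusion for all one row matrices and all points, on domains defined by the arguments of critical values instead of the arguments of the coordinates.

Theorems \ref{structure} and \ref{criterion} are proved in any rank, in the setting of Section 2. This setting contains the matrices of \cite{CFG}, with all parameters. We do not treat cones which are not simplicial, nor the parameters which fail hypothesis (H) below. Neither occurs for one row.

Our cycles are the products of half lines of Gelfand and Graev \cite{GG}, also used in \cite{CFG}. The zonotope is known as the convergence domain of Mellin--Barnes integrals \cite{NPT,Be}. So the sufficiency of the criterion is close to known constructions, and the main point is its necessity. Dividing a Mellin transform by Gamma factors to obtain a periodic function is a classical device of Mellin. Our solution is controlled only near $p$, so we must truncate the transform. We show that the resulting errors disappear after many differentiations.

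The paper is organised as follows. Section 2 fixes the setting and defines the coefficients $\lambda_\ell$. Section 3 introduces the integrals and their expansions. Section 4 contains the three theorems. In Section 5 we work out the criterion for one row matrices.

\section{Gevrey solutions along a coordinate subspace}

\subsection{The setting}
We assume that all columns of $A$ lie in the closed cone spanned by $d$ of them, indexed by a set $\sigma$. We put
\[
N=|\det A_\sigma|,\quad b_j=(b_{ij})_{i\in\sigma}=A_\sigma^{-1}a_j,\quad s_j=\sum_{i\in\sigma}b_{ij},\quad \gamma=A_\sigma^{-1}\beta ,
\]
so that $Nb_j\in\NN^\sigma$. Let $\eta=\{j\mid s_j>1\}$, assumed nonempty. Write $x=(x',y)$ with $y=(x_j)_{j\in\eta}$, and let $Y$ be the subspace $y=0$. We fix $p=(p',0)\in Y$ with $p_i\ne0$ for $i\in\sigma$, and $p_j=0$ for the other indices with $s_j=1$. The $p_j$ with $s_j<1$ are arbitrary. For a one row matrix and $\sigma=\{k\}$, the only conditions are $p_k\neq0$ and $p_{k+1}=\dots=p_n=0$.

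A \emph{formal solution} is a solution $\varphi=\sum_{m\in\NN^\eta}c_m(x')y^m$ with all $c_m$ holomorphic on a common neighbourhood of $p'$. We shall see that it is always Gevrey of order $s_j$ in $x_j$, in the sense that $\sum c_my^m/\prod_j m_j!^{s_j-1}$ converges.

Every solution $G$ satisfies
\begin{gather}
\partial_j^NG=\partial_\sigma^{Nb_j}G\qquad(1\le j\le n),\label{toric}\\
\textstyle\sum_jb_{ij}x_j\partial_jG=\gamma_iG\qquad(i\in\sigma).\label{euler}
\end{gather}
For $\nu=Au\in\NN A$ we write $G_\nu=\partial^uG$. This is a solution of $M_A(\beta-\nu)$. The finite set $B=\{Au\mid 0\le u_j<N\}$ meets every class of $\ZZ^d/\ZZ A_\sigma$, and $\NN A=B+\NN A_\sigma$. Hence $\nu\in\ZZ^d$ belongs to $\NN A$ if it is \emph{deep}, by which we mean that all coordinates of $A_\sigma^{-1}\nu$ are large enough.

Let $\cP$ be the set of $\beta$ such that $\gamma_i\in\sum_j\NN b_{ij}$ for some $i\in\sigma$. Throughout the paper we assume
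\begin{equation}\tag{H}
\beta-A_\eta m\notin\cP\quad\text{for all but finitely many } m\in\NN^\eta .
\end{equation}
This holds if $\beta\notin\cP$. It holds for \emph{every} $\beta$ if the $a_j$, $j\in\eta$, are interior to the cone, as they are in \cite{CG} and \cite{CFG}. For one row, $\cP=\NN A$.

\subsection{Three lemmas}

\begin{lemma}\label{injective}
Let $\beta\notin\cP$ and let $G$ be a holomorphic or formal solution. If $G_\nu=0$ for some $\nu\in\NN A$, then $G=0$.
\end{lemma}

\begin{proof}
By \eqref{toric}, a monomial in the $\partial_i$, $i\in\sigma$, kills $G$. If $G\neq0$, some nonzero derivative of $G$ is therefore killed by one $\partial_i$ with $i\in\sigma$. By \eqref{toric} it is killed by $\partial_j^N$ whenever $b_{ij}>0$. So some nonzero derivative $\partial^uG$ is killed by all $\partial_j$ with $b_{ij}>0$. Its Euler equation of index $i$ gives $\gamma_i=\sum_jb_{ij}u_j$, a contradiction.
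\end{proof}

\begin{lemma}\label{entire}
Let $U=U_1\times U_0$ be a polydisc centred at $p'$, where $U_0\subset\CC^{n_0}$ corresponds to the indices with $s_j<1$. Let $G$ be bounded and holomorphic on $U$ and satisfy \eqref{toric} for these indices. Then $G$ extends to $U_1'\times\CC^{n_0}$, where $U_1'$ is $U_1$ with its radii halved. On each bounded set $|G|\le C\sup_U|G|$, with $C$ independent of $G$.
\end{lemma}

\begin{proof}
Let $s<1$ be the largest of these $s_j$. By \eqref{toric}, a derivative $\partial^uG$ in the variables of $U_0$ equals a derivative of order at most $s|u|+nN$. Above the centre of $U_0$, Cauchy's inequality bounds it by $C^{|u|+1}|u|!^s\sup_U|G|$. Now sum the Taylor series.
\end{proof}

In particular a formal solution extends to the point $p^0$ obtained from $p$ by setting $p_j=0$ for $j\notin\sigma$.

From now on $z_j=-x_j$, and $\Gamma(v)=\prod_j\Gamma(v_j)$ for a vector $v$. We fix arguments $\omega_i$ of $-p_i$ for $i\in\sigma$, which define the powers $z_\sigma^v$. We also fix representatives $\kappa_1,\dots,\kappa_N$ of $\ZZ^\sigma/{}^tA_\sigma\ZZ^d$.

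\begin{lemma}\label{coefficients}
For each formal solution $\varphi$ there are unique numbers $\lambda_\ell=\lambda_\ell(\varphi)$ such that, for all deep $\nu$ and $v=A_\sigma^{-1}(\nu-\beta)$,
\begin{equation}\label{lambda}
(z_\sigma^v\,\varphi_\nu)(p^0)=\frac{\Gamma(v)}N\sum_{\ell=1}^N\lambda_\ell\,e^{-2\pi\ii\pair{\kappa_\ell}{v}}.
\end{equation}
\end{lemma}

\begin{proof}
At $p^0$ the Euler equations of $\varphi_\nu$ read $z_i\varphi_{\nu+a_i}=v_i\varphi_\nu$. So the left side divided by $\Gamma(v)$ depends only on the class of $\nu$ in $\ZZ^d/\ZZ A_\sigma$. Up to nonzero constant factors, the exponentials are the $N$ characters of this group.
\end{proof}

\section{Hypergeometric integrals over products of half lines}

We call \emph{valleys} the open convex sets
\[
V_\ell=\{\theta\in\RR^d : |\omega_i+2\pi\kappa_{\ell,i}+\pair{a_i}{\theta}|<\pi/2\ \text{ for } i\in\sigma\},\qquad 1\le\ell\le N.
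\]
For $\theta\in V_\ell$ let $D_\theta$ be the set of $x$ such that $x_j$ is close enough to $p_j$ when $s_j=1$, and $\Re(x_je^{\ii\pair{a_j}\theta})\le0$ when $j\in\eta$. We have $|t^{a_j}|\le(\max_{i\in\sigma}|t^{a_i}|)^{s_j}$. Hence, for $\arg t=\theta$ and $x$ in a bounded part of $D_\theta$,
\begin{equation}\label{decay}
\Re f_x(t)\le C-c\sum_{i\in\sigma}|t^{a_i}|,\qquad c>0.
\end{equation}
So the integral
\[
I_\theta(\beta;x)=\int_{\arg t=\theta}t^{-\beta}e^{f_x(t)}\,\frac{dt}t
\]
converges if all $\Re\gamma_i<0$. Integration by parts shows that it is then a solution.

\begin{proposition}\label{integrals}
$I_\theta(\beta;x)$ continues meromorphically in $\beta$, with poles in $\cP$. For $\beta\in\cP$ define it as the constant term at $\varepsilon=0$ of $I_\theta(\beta+\varepsilon\sum_{i\in\sigma}a_i;x)$. Then, for every $\beta$:
\begin{enumerate}
\item $\partial_jI_\theta(\beta;x)=I_\theta(\beta-a_j;x)$, so the toric equations hold. The Euler equations hold if $\beta\notin\cP$.
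\item $I_\theta$ is holomorphic inside $D_\theta$ and smooth up to the boundary. On bounded sets $|\partial_y^mI_\theta|\le C^{|m|+1}\prod_jm_j!^{s_j}$.
\item $I_\theta(\beta;x)$ is constant along any segment of values of $\theta$ on which \eqref{decay} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the coordinates $\varrho_i=|t^{a_i}|^{1/N}$, $i\in\sigma$, in which $f_x$ is a polynomial. Then
\[
I_\theta(\beta;x)=N^{d-1}e^{-\ii\pair\beta\theta}\int_{\RR_{>0}^\sigma}e^{f_x}\prod_{i\in\sigma}\varrho_i^{-N\gamma_i-1}\,d\varrho .
\]
By \eqref{decay}, $e^{f_x}$ is a Schwartz function on the closed orthant, depending smoothly on $x\in D_\theta$. The tempered distribution $\varrho_+^{-\alpha-1}$ is meromorphic in $\alpha$. Its poles are simple, at the integers $q\geq0$, with residue a multiple of the $q$-th derivative of the Dirac mass. The coefficient of $\varrho_i^q$ in $e^{f_x}$ vanishes unless $q/N\in\sum_j\NN b_{ij}$. This gives the continuation.

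For each $\beta$, $I_\theta$ is thus a fixed tempered distribution applied to $e^{f_x}$. By \eqref{decay}, any fixed Schwartz seminorm of $t^{A_\eta m}e^{f_x}$ is at most $C^{|m|+1}\prod m_j!^{s_j}$. This proves (2). For $\Re\gamma_i<0$, (1) is clear and (3) is Cauchy's theorem. Both persist by continuation.
\end{proof}

We denote by $\varphi^{(\ell)}$ the Taylor series of $I_\theta$ at $y=0$, for any $\theta\in V_\ell$:
\[
\varphi^{(\ell)}=\sum_{m\in\NN^\eta}I_\theta(\beta-A_\eta m;x',0)\,\frac{y^m}{m!}.
\]
By (2) it is Gevrey of order $s_j$ in $x_j$.

For a one row matrix put $P_\beta=\sum_{Au=\beta}x^u/u!$. This is a polynomial solution, nonzero exactly when $\beta\in\NN A$. It is the coefficient of $t^\beta$ in $e^{f_x}$, so the polar part of $I_\theta(\beta+\varepsilon;x)$ is $-P_\beta/\varepsilon$. Taking constant terms in the Euler equation gives
\begin{equation}\label{defect}
\Big(\sum_ja_jx_j\partial_j-\beta\Big)I_\theta(\beta;x)=-P_\beta .
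\end{equation}

\begin{lemma}\label{difference}
Let $G$ be a holomorphic solution and $H$ a linear combination of integrals $I_\theta$, or let $G$ be a formal solution and $H$ a linear combination of the $\varphi^{(\ell)}$. Suppose that $G_\nu=H_\nu$ for some $\nu\in\NN A$. Then $Q=G-H$ is a polynomial in $y$, and $Q=0$ if $\beta\notin\cP$. For a one row matrix and $\beta\in\NN A$, the coefficients of $H$ have sum zero and $Q\in\CC P_\beta$.
\end{lemma}

\begin{proof}
If $\beta-A_\eta m\notin\cP$, then $\partial_y^mQ$ is a solution for this parameter, so it vanishes by Lemma \ref{injective}. With (H) this proves the first statement.

For one row, the toric equations show that a power of each $\partial_j$ kills $Q$, so $Q$ is a polynomial in $x$. By \eqref{defect}, $(\sum a_jx_j\partial_j-\beta)Q$ is $P_\beta$ times the sum of the coefficients of $H$. The first expression has no component of weighted degree $\beta$, so both vanish. Thus $Q$ is weighted homogeneous of degree $\beta$, and the toric equations give $Q\in\CC P_\beta$.
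\end{proof}

\begin{proposition}\label{formal}
Every formal solution can be written
\begin{equation}\label{decomposition}
\varphi=\sum_{\ell=1}^N\lambda_\ell(\varphi)\,\varphi^{(\ell)}+Q
\end{equation}
with $Q$ polynomial in $y$. If $\beta\notin\cP$, the $\varphi^{(\ell)}$ form a basis of the formal solutions. For a one row matrix and $\beta\in\NN A$, the formal solutions are the series $\sum\lambda_\ell\varphi^{(\ell)}+cP_\beta$ with $\sum\lambda_\ell=0$.
\end{proposition}

\begin{proof}
Take $\zeta_i=z_it^{a_i}$, $i\in\sigma$, as variables of integration. Their arguments are within $\pi/2$ of $-2\pi\kappa_{\ell,i}$. For deep $\nu$ we get
\[
(z_\sigma^v\varphi^{(\ell)}_\nu)(p^0)=N^{-1}\Gamma(v)\,e^{-2\pi\ii\pair{\kappa_\ell}v}.
\]
By \eqref{lambda}, a deep derivative of $\varphi-\sum\lambda_\ell\varphi^{(\ell)}$ has zero Taylor series at $p^0$, so it vanishes. Apply Lemma \ref{difference}. The last two statements follow from Proposition \ref{integrals}(1), formula \eqref{defect} and the uniqueness in Lemma \ref{coefficients}.
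\end{proof}

So formal solutions and Gevrey solutions are the same thing.

\begin{remark}
For one row our solutions are integrals of the kind used in \cite{CG}. A difference $I_\theta-I_{\theta'}$ is an integral over a rapid decay path which avoids $0$. We have $I_{\theta+2\pi}-I_\theta=(e^{-2\pi\ii\beta}-1)I_\theta$ for $\beta\notin\NN A$, and $2\pi\ii P_\beta$ is the integral over a circle. A regularised half line is therefore needed only when $\beta\in\ZZ\setminus\NN A$.
\end{remark}

A \emph{polysector} around a direction $\omega\in\RR^\eta$ is a set
\[
S=\{y: 0<|z_j|<\rho,\ |\arg z_j-\omega_j|<\delta\ \text{ for } j\in\eta\}.
\]
Consider the sheaf on $\RR^\eta$ whose germs at $\omega$ are holomorphic functions on sets $U\times S$, with $U$ a neighbourhood of $p'$. Its sections on an open set $\Omega$ are called \emph{functions over $\Omega$}. Such a function $F$ has \emph{moderate growth} if each germ satisfies a bound $|F|\le C\prod_{j\in\eta}|x_j|^{-K}$. It has the \emph{expansion} $\sum c_my^m$ if each germ satisfies
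\begin{equation}\label{expansion}
\Big|F-\sum_{|m|<q}c_m(x')y^m\Big|\le C_q\|y\|^q\qquad\text{for all } q\geq0 .
\end{equation}

We now define the bounded open convex sets
\[
Z_\ell=\{\omega\in\RR^\eta:\ \text{there is }\theta\in V_\ell\text{ with }|\omega_j+\pair{a_j}\theta|<\pi/2\text{ for all }j\in\eta\}.
\]
They are translates of a single open zonotope. Let $h\in\ZZ^\eta$ and $\omega+2\pi h\in Z_\ell$. The $\theta\in V_\ell$ with $|\omega_j+2\pi h_j+\pair{a_j}\theta|<\pi/2$ for all $j\in\eta$ form a convex set, so they all give the same germ $I_\theta$ at $\omega$. We obtain a function $I_{\ell,h}$ over $Z_\ell-2\pi h$. By Taylor's formula its expansion is $\varphi^{(\ell)}$. Since all its derivatives are bounded, this expansion is also a strong one in the sense of \cite{Maj}.

We shall need its Mellin transform. Put
\[
J=\sigma\cup\eta,\qquad \nu(v)=A_Jv+\beta,\qquad \cV=\{v\in\CC^J\mid\nu(v)\in\ZZ^d\}.
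\]
The set $\cV$ is stable under $\ZZ^J$. It is a disjoint union of affine spaces, with coordinates $v_\eta$ on each of them. Let $v\in\cV$ have large real parts, and take $x'$ to be that of $p^0$. Fubini's theorem and the variables $\zeta_j=z_jt^{a_j}$, $j\in J$, give the absolutely convergent formula
\begin{equation}\label{mellin}
\int_{\arg z_\eta=\omega}z^v\,(I_{\ell,h})_{\nu(v)}\,\frac{dz_\eta}{z_\eta}=\frac{\Gamma(v)}N\,e^{-2\pi\ii\pair{(\kappa_\ell,h)}{v}}.
\end{equation}
The quotient $\cV/\ZZ^J$ is a translate of the group $\{v\in\CC^J\mid A_Jv\in\ZZ^d\}/\ZZ^J$, which is the product of a complex torus and a finite group. Its character group is $\ZZ^J/{}^tA_J\ZZ^d$, and the vectors $(\kappa_\ell,h)$ represent each character exactly once.

\section{Gevrey expansions of hypergeometric integrals}

\subsection{Solutions of moderate growth}

\begin{theorem}\label{structure}
Let $\Omega\subset\RR^\eta$ be nonempty, open and connected. Every solution $F$ of moderate growth over $\Omega$ can be written uniquely as a finite sum
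\[
F=\sum_{(\ell,h)\,:\ \Omega+2\pi h\subset Z_\ell}\mu_{\ell,h}\,I_{\ell,h}+Q,\qquad \mu_{\ell,h}\in\CC,
\]
with $Q$ polynomial in $y$. In particular $F$ has a strong asymptotic expansion. If $\beta\notin\cP$, then $Q=0$ and these integrals are a basis of the solutions of moderate growth. For a one row matrix, $Q\in\CC P_\beta$.
\end{theorem}

\begin{proof}
If a combination of the germs $I_{\ell,h}$ at one direction is a polynomial in $y$, its deep derivatives vanish. By \eqref{mellin} and the independence of characters, its coefficients vanish. This proves uniqueness, even for germs. It is therefore enough to decompose the germ of $F$ at each $\omega\in\Omega$, using the pairs with $\omega+2\pi h\in Z_\ell$. The coefficients are then locally constant, hence constant on $\Omega$.

Lemma \ref{entire}, applied for each fixed $y$, allows us to assume $p=p^0$. By Cauchy's inequality we can choose $U$, $S$ and $K\geq0$ so that
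\begin{equation}\label{moderate}
|F_\nu|\le C\prod_{j\in\eta}|x_j|^{-K}\quad\text{on }U\times S
\end{equation}
for all $\nu\in B$. Since $\NN A=B+\NN A_\sigma$, after shrinking $U$ this holds for every $\nu\in\NN A$, with the same $K$ and with $C$ depending on $\nu$. Let $\cV_+$ be the set of $v\in\cV$ with all $\Re v_j>R$, where $R>K+1$ is so large that $\nu(v)$ is deep.

\medskip
\emph{Step 1. A truncated Mellin transform.} Let $w=(w_j)_{j\in\eta}$ be the $z$-coordinates of a point of $S$. For $v\in\cV_+$ put
\[
M(v)=\int_{\prod_j[0,w_j]}z^vF_{\nu(v)}(p',y)\,\frac{dz_\eta}{z_\eta},\qquad T_j(v)=w_j\frac{\partial M(v)}{\partial w_j}\quad(j\in\eta).
\]
Thus $T_j(v)$ is the integral of the same function over the face $z_j=w_j$. Both are holomorphic in $(v,w)$.

Let $e_j$, $j\in J$, be the unit vectors. We have
\[
z_j\partial_{z_j}(z^vF_{\nu(v)})=v_j\,z^vF_{\nu(v)}-z^{v+e_j}F_{\nu(v+e_j)}.
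\]
Where the variables outside $J$ vanish, the Euler equations say that $z^vF_{\nu(v)}$ is killed by $z_i\partial_{z_i}+\sum_{j\in\eta}b_{ij}z_j\partial_{z_j}$ for $i\in\sigma$. Integrating, we get
\begin{equation}\label{recurrence}
\begin{aligned}
M(v+e_j)&=v_jM(v)-T_j(v)&&(j\in\eta),\\
M(v+e_i)&=v_iM(v)+\sum_{j\in\eta}b_{ij}T_j(v)&&(i\in\sigma).
\end{aligned}
\end{equation}

\medskip
\emph{Step 2. The boundary terms.} Put $\be=\sum_{i\in\sigma}e_i$, $\epsilon=\min_{j\in\eta}(1-1/s_j)>0$ and $\psi=(\omega_\sigma,\arg w)\in\RR^J$. We claim that, for $\Re v$ bounded, $w$ in a compact set and $q\in\NN$,
\begin{equation}\label{boundary}
|T_j(v+q\be)|\le C^{q+1}\,q!^{\,d-\epsilon}\,e^{-\pair{\Im v}{\psi}},
\end{equation}
and that the same bound holds for the integral of the absolute value.

Indeed $\nu(v)$ takes finitely many values, and $F_{\nu(v+q\be)}=\partial_\sigma^{q\be}F_{\nu(v)}$. Let $l=\lfloor q/(Ns_j)\rfloor$, so that $lNb_j\le q\be$ coordinatewise. By \eqref{toric},
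\[
\partial_\sigma^{q\be}F_{\nu(v)}=\partial_\sigma^{q\be-lNb_j}\,\partial_j^{lN}F_{\nu(v)} .
\]
The operator on the right has order $dq-lN(s_j-1)\le(d-\epsilon)q+Ns_j$. On the face $z_j=w_j$ we can apply Cauchy's inequality in the variables $x_\sigma,x_j$ on a polydisc of fixed size. With \eqref{moderate} it bounds this derivative by $C^{q+1}q!^{\,d-\epsilon}\prod_{j'\in\eta\setminus\{j\}}|x_{j'}|^{-K}$. As $\Re v_{j'}>K+1$, the claim follows by integration.

\medskip
\emph{Step 3. A periodic function.} Since $\Re v_i\ge1$, we have $|\Gamma(v+u)|\ge q!^{\,d}|\Gamma(v)|$ for all $u\in\NN^\sigma$ with $u\ge q\be$. Let $u^0=0$ and $u^{l+1}=u^l+e_{i(l)}$, where $i(l)$ runs cyclically through $\sigma$. Thus $u^{dq}=q\be$. By \eqref{recurrence} and \eqref{boundary}, the limit
\[
\Pi(v)=\lim_{q\to\infty}\frac{M(v+q\be)}{\Gamma(v+q\be)}
\]
exists locally uniformly, and
\begin{equation}\label{series}
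\Pi(v)\Gamma(v)=M(v)+\sum_{l\ge0}\frac{\Gamma(v)}{\Gamma(v+u^{l+1})}\sum_{j\in\eta}b_{i(l)j}\,T_j(v+u^l).
\end{equation}
The term of index $l$ is at most $C^{q+1}q!^{-\epsilon}e^{-\pair{\Im v}\psi}$, with $q=\lfloor l/d\rfloor$.

By \eqref{boundary}, $T_j(v+q\be)/\Gamma(v+q\be)\to0$ locally uniformly. This has two consequences. By the definition of $T_j$, $\Pi$ does not depend on $w$. By \eqref{recurrence}, $\Pi(v+e_j)=\Pi(v)$ for all $j\in J$. Hence $\Pi$ extends to a holomorphic function on $\cV/\ZZ^J$.

When all $\Re v_j\in[R+1,R+2]$, formula \eqref{series} and Stirling's formula give
\begin{equation}\label{growth}
|\Pi(v)|\le C\exp\Big(\frac\pi2\|\Im v\|_1-\pair{\Im v}\psi\Big).
\end{equation}
By periodicity this holds on all of $\cV$.

\medskip
\emph{Step 4. Its Fourier coefficients.} Expand $\Pi$ in a Laurent series
\[
\Pi(v)=\frac1N\sum_{\ell,h}\mu_{\ell,h}\,e^{-2\pi\ii\pair{(\kappa_\ell,h)}v}.
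\]
Fix $v^*\in\cV$. For any $\xi\in\ker_\RR A_J$, the coefficient $\mu_{\ell,h}$ can be computed by averaging over the compact set $\{\Im v=\Im v^*+\xi\}/\ZZ^J$. Therefore \eqref{growth} gives
\[
|\mu_{\ell,h}|\le C'\exp\Big(\frac\pi2\|\xi\|_1-\pair{\xi}{\psi+2\pi(\kappa_\ell,h)}\Big),
\]
with $C'$ independent of $\xi$.

Suppose $\mu_{\ell,h}\ne0$. Letting $\xi$ go to infinity along rays, we find
\[
\pair\xi{\psi+2\pi(\kappa_\ell,h)}\le\frac\pi2\|\xi\|_1\qquad\text{on }\ker_\RR A_J.
\]
By the Hahn--Banach theorem there is $\theta\in\RR^d$ with $\psi+2\pi(\kappa_\ell,h)+{}^tA_J\theta\in[-\pi/2,\pi/2]^J$. So $\arg w+2\pi h$ lies in the closure of $Z_\ell$. This holds for all $\arg w$ near $\omega$, and $Z_\ell$ is open and convex. Hence $\omega+2\pi h\in Z_\ell$.

In particular only finitely many $\mu_{\ell,h}$ are nonzero, and $H=\sum\mu_{\ell,h}I_{\ell,h}$ is defined at $\omega$. By \eqref{mellin}, $\Pi(v)\Gamma(v)$ is the full Mellin transform of $H_{\nu(v)}$.

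\medskip
\emph{Step 5. Inversion.} Take $\arg w=\omega$. Fix $\nu=\nu(v)$ and $\Re v$, and let $\Im v_\eta$ vary in $\RR^\eta$. Then $v_\sigma=A_\sigma^{-1}(\nu-\beta)-\sum_{j\in\eta}v_jb_j$. Divide \eqref{series} by $z_\sigma^{v_\sigma}e^{\ii\pair\omega{v_\eta}}$. We claim that every term becomes the Fourier transform of a finite measure in the variables $\log|z_j|$, $j\in\eta$.

For $\Pi\Gamma$ and $M$, the measures have densities $|z_\eta|^{\Re v_\eta}H_\nu$ and $|z_\eta|^{\Re v_\eta}F_\nu$. The second one is cut off to the box $\{|z_j|<|w_j|\text{ for all }j\}$. For $T_j(v+u^l)$, the measure is carried by the hyperplane $|z_j|=|w_j|$. For the Gamma quotient we use
\[
\frac{\Gamma(v_i)}{\Gamma(v_i+q)}=\int_0^1\alpha_i^{v_i-1}\frac{(1-\alpha_i)^{q-1}}{(q-1)!}\,d\alpha_i\qquad(q\ge1).
\]
The product $\prod_i\alpha_i^{v_i}$ depends on $v_\eta$ through $\prod_j(\alpha^{-b_j})^{v_j}$, and $\alpha^{-b_j}\ge1$ because all $b_{ij}\geq0$. So $\Gamma(v)/\Gamma(v+u^{l+1})$ is the Fourier transform of a measure carried by $\RR_{\ge0}^\eta$. Its total variation is at most $\Gamma(\Re v)/\Gamma(\Re v+u^{l+1})\le\lfloor l/d\rfloor!^{-d}$.

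By convolution, each term of the series in \eqref{series} comes from a measure which vanishes on the open box. By Step 2 the total variations are summable. The Fourier transform is injective on finite measures, so $F_\nu(p',y)=H_\nu(p',y)$ on the box, and then for all $y$ in a polysector around $\omega$.

If $\nu\in\nu(\cV_+)$, then $\nu+\NN A\subset\nu(\cV_+)$: add $\sum_j u_jb_j$ to $v_\sigma$. So all derivatives of $F_\nu-H_\nu$ vanish at a point, and $F_\nu=H_\nu$. Lemma \ref{difference} finishes the proof.
\end{proof}

\subsection{The exact domains of validity}

\begin{theorem}\label{criterion}
Let $\varphi$ be a Gevrey solution at $p$ and let $\Omega\subset\RR^\eta$ be nonempty, open and connected. The following are equivalent.
\begin{enumerate}
\item $\varphi$ is the expansion of a holomorphic solution over $\Omega$.
\item For each $\ell$ with $\lambda_\ell(\varphi)\ne0$ there is $h_\ell\in\ZZ^\eta$ such that $\Omega+2\pi h_\ell\subset Z_\ell$.
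\end{enumerate}
In that case, with the notation \eqref{decomposition}, $\sum_\ell\lambda_\ell I_{\ell,h_\ell}+Q$ is such a solution.
\end{theorem}

\begin{proof}
A solution with an expansion is locally bounded, so Theorem \ref{structure} applies to it. Its expansion is $\sum\mu_{\ell,h}\varphi^{(\ell)}$ plus a polynomial in $y$, whose deep derivatives vanish. Hence $\lambda_\ell(\varphi)=\sum_h\mu_{\ell,h}$, and (1) implies (2).

Assume (2) and put $F=\sum\lambda_\ell I_{\ell,h_\ell}+Q$. It has the strong expansion $\varphi$. It satisfies the toric equations, because the integrals and $Q=\varphi-\sum\lambda_\ell\varphi^{(\ell)}$ do. Let $E=\sum_jb_{ij}x_j\partial_j-\gamma_i$. By (H) and Proposition \ref{integrals}(1), $\partial_y^mEF=0$ for large $|m|$. So $EF$ is a polynomial in $y$. Its expansion is $E\varphi=0$, hence $EF=0$.
\end{proof}

\subsection{Covering a neighbourhood of any point}

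Let $A$ be a one row matrix and $\sigma=\{k\}$ with $k<n$. Put $a=a_k$ and $g_x(t)=\sum_{j\ge k}x_jt^{a_j}$. Let
\[
\Sigma=\{\zeta\ne0:|\arg(-\zeta)-\chi|<\delta\},\qquad|\chi|<\pi/2,\quad0<\delta<\pi/2,
\]
and let $L$ be the bisector of $\Sigma$. For a small neighbourhood $U$ of $p'$ define
\[
W_\Sigma=\{x:\ x'\in U,\ x_n\neq0,\ g_x\text{ has no critical value in }\Sigma\}.
\]
The polynomial $g_x$ has at most $a_n-a$ nonzero critical values. So any $a_n-a+1$ disjoint sectors $\Sigma$ give sets $W_\Sigma$ which cover $\{x'\in U,\ x_n\ne0\}$.

For $x\in W_\Sigma$ the inverse branches of $g_x$ are univalent on $\Sigma$, and $a$ of them tend to $0$ with $\zeta$. They map $L$ onto paths $C_1(x),\dots,C_a(x)$ from $0$ to infinity. We number these so that $C_\ell(x)$ starts in a direction $\theta_\ell(x)\in V_\ell$. Put
\[
F^{(\ell)}(x)=\int_{C_\ell(x)}t^{-\beta}e^{f_x(t)}\,\frac{dt}t ,
\]
regularised at $0$ as in Proposition \ref{integrals}. The path ends in a direction where $\Re(x_nt^{a_n})<0$, and this direction depends continuously on $x\in W_\Sigma$. So, locally on $W_\Sigma$, $F^{(\ell)}$ is the integral over a fixed half line. It is holomorphic and satisfies the toric equations and \eqref{defect}.

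\begin{theorem}\label{cover}
For every $\beta$, every Gevrey solution $\sum\lambda_\ell\varphi^{(\ell)}+cP_\beta$ at $p$ is the expansion on $W_\Sigma$ of the solution $\sum\lambda_\ell F^{(\ell)}+cP_\beta$. That is, \eqref{expansion} holds uniformly for $x\in W_\Sigma$ with $\|y\|$ small.
\end{theorem}

\begin{proof}
By \eqref{defect} and Proposition \ref{formal} this function is a solution. We show that $F^{(\ell)}$ has the expansion $\varphi^{(\ell)}$. All constants below are independent of $x$. Write $\zeta=g_x(t)$ on $C_\ell(x)$. We first prove that, on this path,
\begin{equation}\label{path}
|dt/t|\le C\,|d\zeta/\zeta|,\qquad|\zeta|\ge c_0|t|^a\quad(c_0>0).
\end{equation}
The inverse branch is univalent on the disc of centre $\zeta$ and radius $|\zeta|\sin\delta$, and omits $0$. Koebe's quarter theorem gives the first inequality.

For the second, write $g_x(t)=x_kt^a\prod_\mu(1-t/t_\mu)$, with fewer than $a_n$ factors. Let $t$ be a point of the path. There is $\rho\in[|t|/2,|t|]$ at distance at least $|t|/(4a_n)$ from all the $|t_\mu|$. On the circle of radius $\rho$ each factor has modulus at least $1/(4a_n+1)$, so $|g_x|\ge c_0|t|^a$ there. The path has met this circle before reaching $t$, and $|\zeta|$ increases along it. This proves \eqref{path}.

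Put $R=\|y\|^{-1/a_n}$ and $G(t)=\sum_{j>k}x_jt^{a_j}$. For $|t|\le R$ we have $G(t)=O(1)$ and $g_x(t)=x_kt^a(1+O(R^{-a}))$. Let $t_R$ be the first point of the path with modulus $R$. Then $\arg t_R=\theta_\ell(x)+O(R^{-a})$, and $|g_x(t_R)|$ is comparable with $R^a$.

Beyond $t_R$, the inequalities \eqref{path} give $|\log t|\le C\log|\zeta|$ and $\Re f_x(t)\le-\frac12|\zeta|\cos\chi$. So this part of the integral is $O(e^{-c_1R^a})$ for some $c_1>0$. We replace the part before $t_R$ by the segment $[0,Re^{\ii\theta_\ell(x)}]$ and a short arc. The arc also contributes $O(e^{-c_1R^a})$.

On the segment,
\[
\Big|e^{G(t)}-\sum_{|m|<q}\frac{y^mt^{A_\eta m}}{m!}\Big|\le C_q\|y\|^q(|t|+|t|^{a_n})^q .
\]
For $q>\Re\beta$ we multiply by $t^{-\beta}e^{f_x-G}$ and integrate against $dt/t$, which gives an error $O(\|y\|^q)$. In each of the finitely many remaining terms we extend the segment to infinity, at a cost $O(e^{-c_1R^a})$. They become the terms of $\varphi^{(\ell)}$ with $|m|<q$. Since $e^{-c_1R^a}$ is flat in $\|y\|$, we obtain \eqref{expansion} for large $q$, hence for all $q$.
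\end{proof}

\section{Admissible directions for a one row matrix}

Let $A$ be a one row matrix, $\sigma=\{k\}$ and $r=n-k$. We exclude the case $a_k=1$, $\beta\in\NN$, in which all formal solutions are polynomials. By Proposition \ref{formal}, each $\lambda_\ell$ is then nonzero for some solution. Call a direction $\omega$ \emph{admissible} if every Gevrey solution at $p$ is the expansion of a holomorphic solution over a neighbourhood of $\omega$.

For $j\ge k$, the \emph{valleys of index $j$} are the open intervals of $\theta$ where $\cos(\omega_j+a_j\theta)>0$. The \emph{hills of index $j$} are the closed intervals between them. Both have length $\pi/a_j$. By Theorem \ref{criterion}, $\omega$ is admissible if and only if no valley of index $k$ is covered by the hills of larger index.

\begin{corollary}
Let $k=n-1$, $s=a_n/a_{n-1}$ and $g=\gcd(a_{n-1},a_n)$. All Gevrey solutions are expansions of integrals over any open interval of length at most $\pi(s-1)$. The maximal intervals over which they are all expansions of holomorphic solutions have length exactly
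\[
\pi(s-1)+2\pi g/a_{n-1}.
\]
\end{corollary}

\begin{proof}
The intervals $Z_\ell-2\pi h$ have length $\pi(1+s)$. Their centres form an arithmetic progression of step $2\pi g/a_{n-1}$, and for fixed $\ell$ they form one class modulo $2\pi$. An open interval $\Omega$ is contained in such an interval exactly when the centre of the latter lies in a certain closed interval of length $\pi(1+s)-|\Omega|$. By Theorem \ref{criterion}, this closed interval must contain $a_{n-1}/g$ consecutive centres. It always does if its length is at least $2\pi$. The minimal closed intervals which do have length $2\pi-2\pi g/a_{n-1}$.
\end{proof}

\begin{corollary}\leavevmode
\begin{enumerate}
\item If every direction is admissible, then $a_{k+1}+\dots+a_n>(2^r-1)a_k$.
\item Every direction is admissible if $a_{j+1}\ge3a_j$ for $k\le j\le n-2$, and also if $a_{j+1}=2a_j$ for $k\le j<n$. So the bound in (1) is optimal within a factor $2$.
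\item If $r=2$ and $(a_k,a_{k+1},a_{k+2})=(a,b,c)$, every direction is admissible if and only if
\[
\frac ca>1+\max\Big(\frac cb,\ 2\Big\lfloor\frac{b+c}{2b}\Big\rfloor\Big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The set $Z_\ell$ is the sum of an open cube of side $\pi$ and a segment of vector $\pi(a_j/a_k)_{j>k}$. Its volume is $\pi^r(1+\sum_{j>k}a_j/a_k)$. If its translates by $2\pi\ZZ^r$ cover $\RR^r$, they overlap because they are open. So the volume exceeds $(2\pi)^r$.

(2) If $a_{j+1}\ge3a_j$, each valley of index $j$ contains a valley of index $j+1$. A valley of index $n-1$ always meets one of index $n$, since it is longer than a hill of index $n$. This settles the first case.

In the second case, translation by $\pi/a_j$ exchanges the hills and valleys of index $j$ and preserves those of larger index. By descending induction, the intersection of the valleys of all indices $\geq k$ has density $2^{-r-1}$. It has period $2\pi/a_k$, so it meets every valley of index $k$.

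(3) We measure lengths in units of $\pi$, and look for the longest interval covered by $b$-hills and $c$-hills as the phases vary. It contains no whole $b$-valley, since that would have to lie in a single, shorter, $c$-hill. So it is a $b$-hill prolonged by a $c$-hill at one end or at both ends.

In the first case the best length is $1/b+1/c$. In the second, the gap between the two $c$-hills lies in the $b$-hill. It has length $(2m-1)/c\le1/b$ for an integer $m\geq1$, and the total length is $(2m+1)/c$. The largest possible $m$ is $\lfloor(b+c)/2b\rfloor$. Both configurations occur, in any position. So every direction is admissible exactly when $1/a$ exceeds both lengths.
\end{proof}

For instance, with $k=1$, every direction is admissible for $(1,2,4)$ and $(1,3,4)$, but not for $(1,2,3)$. Our last result shows that products of sectors cannot replace the sets $W_\Sigma$ of Theorem \ref{cover}, however they are chosen.

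\begin{corollary}
Let $A=(a,a+1,a+3)$ with $a\ge18$, and let $k=1$. For every $\beta$, no direction is admissible. If $\beta\notin\ZZ$, none of the $a$ $\Gamma$-series solutions
\[
\sum_{m_2+3m_3\equiv\rho\bmod a}\frac{x_1^{u}\,x_2^{m_2}x_3^{m_3}}{\Gamma(1+u)\,m_2!\,m_3!},\qquad u=\frac{\beta-(a+1)m_2-(a+3)m_3}a ,
\]
is the expansion of a holomorphic solution in any polysector.
\end{corollary}

\begin{proof}
Fix $\omega$ and put $\psi_j=\omega_j+a_j\theta$ and $\delta=\psi_2-\psi_1$. Then $\delta-\theta$ is constant. Modulo $2\pi$ we have $\psi_3-\psi_1-\pi\equiv3\delta-\alpha$ for a constant $\alpha$, which we choose with $\pi\le|\alpha|\le2\pi$.

Let $\delta$ lie between $\alpha/3$ and $\alpha/2$. Then $|\delta|\le\pi$, and $3\delta-\alpha$ lies between $0$ and $\delta$. If $\cos\psi_1$ and $\cos\psi_2$ are positive, it follows that $\cos(\psi_3-\pi)>0$. So the three cosines are never all positive on a certain closed interval of $\theta$ of length $|\alpha|/6\ge3\pi/a$. This interval contains a valley of index $1$, and therefore $\omega$ is not admissible.

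Let $\varphi$ be one of the $\Gamma$-series. For deep $\nu$, the value $\varphi_\nu(p)$ is nonzero exactly when $\nu\equiv\rho$ modulo $a$. Fourier inversion in \eqref{lambda} shows that all the $\lambda_\ell(\varphi)$ are nonzero. We conclude by Theorem \ref{criterion}.
\end{proof}

\begin{thebibliography}{CFKT}

\bibitem[Ad]{Ad} A. Adolphson, \emph{Hypergeometric functions and rings generated by monomials}, Duke Math. J. 73 (1994).

\bibitem[Be]{Be} F. Beukers, \emph{Monodromy of $A$-hypergeometric functions}, J. Reine Angew. Math. 718 (2016).

\bibitem[CFG]{CFG} F.-J. Castro-Jim\'enez, M.-C. Fern\'andez-Fern\'andez and M. Granger, \emph{Gevrey expansions of hypergeometric integrals II}, arXiv:1904.07584.

\bibitem[CFKT]{CFKT} F.-J. Castro-Jim\'enez, M.-C. Fern\'andez-Fern\'andez, T. Koike and N. Takayama, \emph{Irregular modified $A$-hypergeometric systems}, arXiv:1207.1533.

\bibitem[CG]{CG} F.-J. Castro-Jim\'enez and M. Granger, \emph{Gevrey expansions of hypergeometric integrals I}, arXiv:1212.1410.

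\bibitem[ET]{ET} A. Esterov and K. Takeuchi, \emph{Confluent $A$-hypergeometric functions and rapid decay homology cycles}, arXiv:1107.0402.

\bibitem[F]{F} M.-C. Fern\'andez-Fern\'andez, \emph{Irregular hypergeometric $\mathcal D$-modules}, arXiv:0906.3478.

\bibitem[FC]{FC} M.-C. Fern\'andez-Fern\'andez and F.-J. Castro-Jim\'enez, \emph{Gevrey solutions of the irregular hypergeometric system associated with an affine monomial curve}, arXiv:0811.3392.

\bibitem[GG]{GG} I. M. Gelfand and M. I. Graev, \emph{GG functions and their relations to general hypergeometric functions}, Lett. Math. Phys. 50 (1999).

\bibitem[GZK]{GZK} I. M. Gelfand, A. V. Zelevinsky and M. M. Kapranov, \emph{Hypergeometric functions and toric varieties}, Funktsional. Anal. i Prilozhen. 23 (1989).

\bibitem[Ke]{Ke} K. S. Kedlaya, \emph{Good formal structures for flat meromorphic connections, II: excellent schemes}, J. Amer. Math. Soc. 24 (2011).

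\bibitem[Maj]{Maj} H. Majima, \emph{Asymptotic analysis for integrable connections with irregular singular points}, Lecture Notes in Math. 1075, Springer, 1984.

\bibitem[Mo]{Mo} T. Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque 340 (2011).

\bibitem[NPT]{NPT} L. Nilsson, M. Passare and A. Tsikh, \emph{Domains of convergence for $A$-hypergeometric series and integrals}, J. Sib. Fed. Univ. Math. Phys. 12 (2019).

\end{thebibliography}

\end{document}
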